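\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pred}{\hat{\imath}}

\title{Deterministic Impartial Selection\\ with a Polylogarithmic Additive Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of $n$ agents has to choose one of its members, and each agent nominates at most one other agent. A mechanism for this task is impartial if an agent's nomination has no bearing on whether that agent is chosen. We give a deterministic impartial mechanism whose winner always has at most $O(\log^{38}n)$ fewer nominations than the most nominated agent. The best published bound was $O(\sqrt n)$, even for randomized mechanisms and in expectation. The mechanism allows abstentions, always selects exactly one agent, and runs in polynomial time. Given a predicted winner, it can additionally guarantee at least as many nominations as the predicted agent receives. Perfect consistency is therefore compatible with robustness $1-o(1)$, without randomization, once the maximum number of nominations exceeds a fixed power of $\log n$.
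\end{abstract}

\section{Introduction}

When a society awards a prize to one of its members or a committee elects its chair, a common procedure is plurality voting: everyone names one other person, and the person named most often wins. A contender can profit under this rule by withholding a nomination from a close rival. Holzman and Moulin~\cite{HM} and Alon et al.~\cite{AFPT} therefore asked for \emph{impartial} mechanisms, under which nobody can affect their own selection, and asked how closely such mechanisms can follow the votes.

For deterministic mechanisms the first answers were negative. Every such mechanism sometimes selects an agent without nominations or rejects an agent nominated by everyone else~\cite{HM}. In particular, none of them secures a constant fraction of the maximum number of nominations. Cembrano, Fischer, and Klimm~\cite{pred} observed that a prediction of the winner does not help against this obstacle, and turned to lotteries for the selection of a single agent.

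Prizes and offices are rarely assigned by lottery, however, and the impossibility leaves open whether a deterministic mechanism has to give up \emph{many} nominations. Caragiannis, Christodoulou, and Protopapas~\cite{CCP} proposed to measure this directly. A mechanism is \emph{$\alpha$-additive} if its winner is always within $\alpha$ nominations of the maximum, so that any agent who leads by more than $\alpha$ wins. For $n$ agents with one nomination each, Cembrano, Fischer, Hannon, and Klimm~\cite{CFHK} placed the best deterministic guarantee between $3$ and $O(\sqrt n)$. The question is whether impartiality really costs a polynomial number of nominations.

\paragraph{Our Results.}
We show that it does not. We construct a deterministic impartial mechanism that is $O(\log^{38}n)$-additive when each agent casts at most one nomination (Theorem~\ref{thm:main}). As a consequence, we obtain a deterministic mechanism with predictions that is $1$-consistent and loses only $O(\log^{38}n)$ nominations whatever the prediction (Corollary~\ref{cor:pred}). We have not optimized the exponent, and we do not settle whether a constant guarantee is possible.

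A natural route to impartiality is to ignore the nominations of all contenders. This meets two difficulties. A contender can influence who else is a contender, and there may be so many contenders that their nominations decide who deserves to win. We address them in three steps.

In Section~\ref{sec:panel} we compute, for fixed parameters, a set of agents called a \emph{panel}. Its members cannot influence it, and any other nomination changes it by $O(\log n)$ agents. The computation has $O(\log n)$ stages. Each stage dismisses some contenders, counts their nominations again, and admits the agents who thereby become contenders.

Good parameters depend on the nominations. In Section~\ref{sec:parameters} we associate with each profile a polylogarithmic number of parameter settings, whose weights change slowly with the profile and whose panels share a highly nominated agent. Here we must prevent the effect of one nomination from growing by a constant factor per stage. We do so by letting each recipient of nominations use its own cutoff for dismissal.

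In Section~\ref{sec:single} we turn this weighted family into a single winner. We find a small collection of agents who cannot influence each other's identity, and choose among them while ignoring their nominations.

\paragraph{Related Work.}
Impartiality goes back to work of de Clippel, Moulin, and Tideman~\cite{CMT} on dividing a resource. For randomized selection of one agent, Fischer and Klimm~\cite{FK} obtained the optimal multiplicative guarantee of $\frac12$. Bousquet, Norin, and Vetta~\cite{BNV} showed that a guarantee close to $1$ is possible when the maximum number of nominations is large. Cembrano, Fischer, and Klimm improved the bounds for single nominations~\cite{single}. They later gave a randomized $1$-consistent mechanism with predictions for this setting, with a robustness guarantee that increases from $\frac12$ to $\frac34$ with the maximum number of nominations~\cite{pred}.

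The closest results to ours are the randomized $O(\sqrt n)$-additive mechanism of Caragiannis et al.~\cite{CCP} and the deterministic $O(\sqrt n)$-additive twin threshold mechanism of Cembrano et al.~\cite{CFHK}. The latter authors also showed that, with unrestricted nominations, no deterministic impartial mechanism improves on the trivial guarantee of $n-1$. Some restriction on ballots is thus necessary for our result. Other work has obtained positive results by assuming a prior distribution~\cite{prior} or by allowing the number of winners to vary~\cite{TO,BFK,corr}.

We borrow several ideas. Sets that their own members cannot alter appear in the strong sample mechanisms of~\cite{CCP}, where they serve as voters rather than candidates. Ignoring an agent's nomination at a lower threshold than the one at which the agent can win is the idea behind the twin threshold mechanism~\cite{CFHK}. Choosing a point between two quantiles with the help of dyadic intervals is familiar from the interior point problem in differential privacy~\cite{BNSV}, and considering all shifts of a grid is the shifting technique of Hochbaum and Maass~\cite{shift}. Our proofs do not rely on results from these papers.

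\section{Preliminaries}\label{sec:prelims}

Let $n\ge2$, $[n]=\{1,\dots,n\}$, and $a^+=\max\{a,0\}$. Let $\GG_n$ be the set of loopless directed graphs on $[n]$ in which every vertex has outdegree at most one. We write $\delta^-(v,G)$ for the indegree of $v$ and $\Delta(G)$ for the maximum indegree. The graph $G_{-U}$ arises from $G$ by deleting the outgoing edges of the vertices in $U$, and $G_{-v}=G_{-\{v\}}$. Two graphs are \emph{neighbors} if one arises from the other by deleting one edge.

A \emph{deterministic selection mechanism} is a function $f\colon\GG_n\to[n]$. It is \emph{impartial} if $f(G)=v$ and $G_{-v}=G'_{-v}$ imply $f(G')=v$. It is \emph{$\alpha$-additive} if $\delta^-(f(G),G)\ge\Delta(G)-\alpha$ for all $G$. A mechanism \emph{with predictions} also receives a vertex $\pred$, and is impartial if it is impartial for each fixed $\pred$. It is \emph{$1$-consistent} if it selects a vertex of maximum indegree whenever $\pred$ is one. It is \emph{$\beta$-robust} on a class of graphs if on this class it selects a vertex of indegree at least $\beta\Delta(G)$, whatever $\pred$ is.

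We use the following integers throughout:
\begin{gather*}
R=\lceil\log_2n\rceil,\qquad N=2n^2,\qquad S=64R^3,\qquad D=6R^2,\qquad \kappa=28R,\\
\Theta=2\kappa(S+1)+1,\qquad M=(S+1)\Theta,\qquad B=(2D+2)SM,\qquad \Xi=(D+1)S^2,\\
\Lambda=250R^4B,\qquad \Gamma=50R^2\Xi\Lambda,\qquad \alpha=14\Gamma B .
\end{gather*}
Thus $\Xi\le B=O(R^{12})$, $\Gamma=O(R^{26})$, and $\alpha=O(R^{38})$. If $n\le\alpha$, selecting a fixed vertex is impartial and $\alpha$-additive. In constructing the mechanism we therefore assume $n>\alpha$.

A \emph{position} is a pair $(k,v)\in[R]\times[n]$, with \emph{class} $k$ and \emph{owner} $v$. We identify it with the integer $(R-k)n+v<N$, so positions of higher class come \emph{earlier}. For sets $P,P'$ of positions, $\own(P)$ is the set of owners of positions in $P$, and $\dist(P,P')=|\own(P\triangle P')|$. This distance satisfies the triangle inequality.

A \emph{stable panel rule} maps each $G\in\GG_n$ to a possibly empty set $P(G)$ of positions, such that
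\begin{enumerate}[label=(P\arabic*)]
\item $P(G')=P(G)$ if $G'$ differs from $G$ only in outgoing edges of vertices in $\own(P(G))$;
\item $\dist(P(G),P(G'))\le5R$ if $G$ and $G'$ are neighbors.
\end{enumerate}

\section{Selecting a Panel}\label{sec:panel}

In this section we construct a family of stable panel rules. A \emph{setting} $\pi$ specifies a \emph{bonus} $b_k(v)\in\mathbb Z$ and a \emph{cutoff} $c_k(v)\in[N]$ for every stage $k\in[R]$ and vertex $v$. Positive integers $N=\gamma_0\ge\gamma_1\ge\dots\ge\gamma_R$ are \emph{separators} for $\pi$ if
\[
\gamma_k\le c_k(v)\le\gamma_{k-1}\qquad\text{for all $k$ and $v$.}
\]
A setting is \emph{admissible} if it has separators. In that case, $\gamma_k=\min_vc_k(v)$ is one valid choice.

The panel is computed by passing messages along the edges. A message has a pair $(t_k,p_k)$ for each stage. Roughly, $p_k$ is the earliest position that the sender holds before stage $k$, and $p_k=0$ means that the sender has withdrawn its nomination from this stage. The entry $t_k$ serves as a flag, warning that the earlier entries may be affected by such a withdrawal. Each vertex $v$ also computes a \emph{margin} $\mu_k\ge0$ at each of its positions $(k,v)$. Algorithm~\ref{alg:update} gives the update, where $\min\emptyset=\infty$.

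\begin{algorithm}[t]
\caption{Update at vertex $v$ under setting $\pi$}\label{alg:update}
\begin{algorithmic}
\Require a message $(t_k(u),p_k(u))_{k\in[R]}$ from each in-neighbor $u$ of $v$.
\Ensure a message $(t_k,p_k)_{k\in[R]}$ and margins $(\mu_k)_{k\in[R]}$.
\For{$k=1,\dots,R$}
\State $t_k\gets\min\{t_k(u):t_k(u)<p_k(u)\}$
\State $p_k\gets\min\{(i,v):i<k,\ \mu_i>0\}$
\If{$t_k<\infty$} $\mu_i\gets(\mu_i-1)^+$ for all $i<k$ \EndIf
\State $e_k\gets\bigl(b_k(v)+|\{u:p_k(u)>c_k(v)\}|\bigr)^+$
\State perform the first $\min\{e_k,2k\}$ of the following $2k$ operations:
\State \qquad $t_k\gets\min\{t_k,c_k(v)\},\ \dots,\ t_1\gets\min\{t_1,c_1(v)\},\quad p_1\gets0,\ \dots,\ p_k\gets0$
\State $\mu_k\gets(e_k-2k)^+$
\EndFor
\end{algorithmic}
\end{algorithm}

In the \emph{canonical run} of an admissible setting $\pi$ on $G$, every vertex starts with the \emph{null message}, all of whose pairs are $(\infty,0)$. All vertices then update simultaneously at times $1,2,\dots$. The \emph{panel} $P_\pi(G)$ consists of the positions up to $\min_vc_R(v)$ whose margin is eventually positive. The canonical run and the panel of the first $k$ stages are defined in the same way, with the loop stopped after stage $k$ and with $c_k$ in place of $c_R$.

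\begin{proposition}\label{prop:panel}
For every admissible setting $\pi$, the map $P_\pi$ is a stable panel rule and can be evaluated in polynomial time.
\end{proposition}

The proof is in Appendix~\ref{app:panel}. Before a vertex obtains a position of class $k$, it withdraws its nomination from stages $1,\dots,k$. It does so one operation at a time, raising the flags first. A flag costs its recipient one unit of margin. As a result, an elementary change in a message can either alter the recipient's place in the panel or travel beyond the recipient, but not both. Deleting a nomination amounts to $O(R)$ elementary changes, and these cannot multiply because outdegrees are at most one.

\section{Choosing the Parameters}\label{sec:parameters}

We next define, for each graph $G$, settings $\pi^0(G),\dots,\pi^{3B}(G)$. Their bonuses ensure that only highly nominated vertices obtain positions of high class. Their cutoffs ensure that the number of nominations ignored in a stage is comparable to the number of vertices that compete in it.

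We need a way to round quantiles. For a nondecreasing function $\varphi$ on $[N]$, let $q_\varphi(t)$ be the least $x\in[N]$ with $\varphi(x)\ge t$, or $N$ if there is none. For $t\le t'$, let $\langle t,t'\rangle_\varphi$ be the integer in $[q_\varphi(t),q_\varphi(t')]$ that is divisible by the highest power of two. It is unique, since between two odd multiples of $2^i$ there is a multiple of $2^{i+1}$.

Give each vertex $v$ a \emph{slot} $(\ell,v)$ at each \emph{level} $\ell\in\{1-n,\dots,n\}$. Number the $N$ slots by decreasing level, and within a level by increasing $v$. The slot $(\ell,v)$ is a \emph{token} if $\ell\le\delta^-(v,G)$. Let $\psi(x)$ be the number of tokens among the first $x$ slots, and let
\[
m_k=12\Gamma B\cdot2^{R-k}\qquad\text{for }k\in[R].
\]
There are at least $n^2\ge m_1+6B$ tokens. Let $H_k$ be the set of vertices that have one of the first $m_k+6B$ tokens, so that $H_1\supseteq\dots\supseteq H_R$. Put
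\[
n_k=|H_k|,\qquad \chi_k(x)=|H_k\cap[x]|,\qquad L_k=\Lambda(n_k+6B),\qquad A_k=4\sum_{i=k}^RL_i .
\]

We define the settings $\pi^\rho=\pi^\rho(G)$ for $\rho\in\{0,\dots,3B\}$ stage by stage. Let $\varphi_0=0$. Once $k$ stages are defined, let $\varphi_k(x)$ be the number of positions up to $x$ in the panel of the first $k$ stages of $\pi^B$ on $G$. Stage $k$ is given by
\begin{align*}
b_k^\rho(v)&=\bigl(\text{number of slots of $v$ among the first }\langle m_k+\rho,\,m_k+\rho+3B\rangle_\psi\text{ slots}\bigr)-n,\\
c_k^\rho(v)&=g_k(r_k(v)+\rho),
\end{align*}
where
\[
r_k(v)=\max\{t\in\mathbb Z:\langle t-3B,t\rangle_{\chi_k}\le v\},\qquad
g_k(a)=\langle A_k+\Lambda a,\,A_k+\Lambda a+L_k\rangle_{\varphi_{k-1}} .
\]
The number $r_k(v)$ is a rounded rank of $v$ within $H_k$. The factor $\Lambda$ provides the damping between stages: a change of $\Lambda$ positions in the previous panel acts like a shift of these ranks by only one.

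The \emph{weight} of a setting $\pi$ is
\[
\omega_G(\pi)=|\{\rho\in\{B+1,\dots,2B\}:\pi^\rho(G)=\pi\}| ,
\]
and $\pi$ is \emph{live} at $G$ if its weight is positive. The weights sum to $B$. A \emph{probe} of $G$ is a set $P_{\pi'}(G_{-U})$, where $\pi$ and $\pi'$ are live at $G$ and $U\subseteq\own(P_\pi(G))$. In particular, $P_\pi(G)$ is a probe for every live $\pi$. We prove the following in Appendix~\ref{app:parameters}.

\begin{proposition}\label{prop:parameters}
For every $G\in\GG_n$, the settings $\pi^\rho(G)$ are well defined and admissible, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item At most $S$ settings are live at $G$.
\item If $G'$ is a neighbor of $G$, then $|\omega_G(\pi)-\omega_{G'}(\pi)|\le14R$ for all $\pi$.
\item Take at most $\Xi$ probes of $G$, one of which is $P_\pi(G)$ for a live $\pi$. Their intersection is nonempty, and the owner of its earliest position has indegree at least $\Delta(G)-\alpha$ in $G$.
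\end{enumerate}
\end{proposition}

\section{Selecting a Single Vertex}\label{sec:single}

It is tempting to select the owner of the earliest position common to all live panels. This vertex cannot influence any of these panels, but it may influence which settings are live. We therefore let the role of a setting grow gradually with its weight. From here on we use only Propositions~\ref{prop:panel} and~\ref{prop:parameters}.

For admissible settings $\pi,\pi'$, define decreasing sets $Y_i=Y_i(\pi,\pi',G)$ by
\[
Y_0=P_\pi(G),\qquad Y_{i+1}=Y_i\cap P_{\pi'}\bigl(G_{-\own(Y_i)}\bigr).
\]
This process filters one panel through another. It reads the nomination of a vertex only after that vertex has dropped out.

\begin{lemma}\label{lem:filter}
We have $Y_D\subseteq P_{\pi'}(G)$. Moreover, for every $i\ge0$, the set $Y_i$ is unchanged when a vertex in $\own(Y_{(i-1)^+})$ changes its outgoing edge.
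\end{lemma}

For $\sigma\in\{0,\dots,M-1\}$, consider the \emph{height function}
\[
h_{G,\sigma}(\pi)=\left\lfloor\frac{\omega_G(\pi)+\sigma}{M}\right\rfloor .
\]
Let $\nu_G(h)$ be the number of $\sigma$ with $h_{G,\sigma}=h$, and call $h$ \emph{live} at $G$ if $\nu_G(h)>0$. A height function $h$ assigns to each ordered pair of settings the \emph{depth}
\[
d_h(\pi,\pi')=\min\{h(\pi)-D-2,\ h(\pi')-1,\ D\}.
\]
The \emph{candidate} $w_h(G)$ is the owner of the earliest position in
\begin{equation}\label{eq:candidate}
\bigcap_{\pi,\pi':\,d_h(\pi,\pi')\ge0}Y_{d_h(\pi,\pi')}(\pi,\pi',G),
\end{equation}
or vertex $1$ if this set is empty. The candidates of live height functions are highly nominated and cannot influence one another.

\begin{lemma}\label{lem:candidates}
Let $h$ and $h'$ be live at $G$. Then $\delta^-(w_h(G),G)\ge\Delta(G)-\alpha$. If $G'$ differs from $G$ only in the outgoing edge of $w_{h'}(G)$, then $w_h(G')=w_h(G)$.
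\end{lemma}

Call a set $\HH$ of height functions \emph{supported} at $G$ if all of its members are live at $G$ and
\begin{equation}\label{eq:supported}
\nu_{G_{-U}}(h)\ge\Theta-\kappa|\HH|\quad\text{for all }h\in\HH,\qquad\text{where }U=\{w_h(G):h\in\HH\}.
\end{equation}
Let $\HH(G)$ be the union of all sets supported at $G$, which we will show to be nonempty. The \emph{panel mechanism} takes the first $h\in\HH(G)$ in a fixed lexicographic order and selects $w_h(G)$.

\begin{theorem}\label{thm:main}
On graphs with $n$ vertices and outdegrees at most one, the panel mechanism is deterministic, impartial, and $\alpha$-additive, where $\alpha=O(\log^{38}n)$. It runs in polynomial time.
\end{theorem}

\paragraph*{Predictions.}
A prediction can be incorporated by one final comparison, of the kind made in the permutation mechanism~\cite{FK}.

\begin{corollary}\label{cor:pred}
There is a deterministic impartial mechanism with predictions on $\GG_n$ that always selects a vertex of indegree at least
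\[
\max\{\delta^-(\pred,G),\ \Delta(G)-\alpha-1\}.
\]
In particular, it is $1$-consistent, and it is $(1-o(1))$-robust on graphs with $\Delta(G)/\log^{38}n\to\infty$.
\end{corollary}

The proofs for this section are in Appendix~\ref{app:single}.

\section{Discussion}

For single nominations, deterministic impartial selection costs at most a polylogarithmic number of nominations. The result is asymptotic, and for groups of realistic size the twin threshold mechanism has the better guarantee. Two questions remain. The first is whether the loss can be made constant, as the known lower bound is $3$~\cite{CFHK}. The second is whether a polylogarithmic guarantee is possible with two nominations per agent. Our stability argument, Lemma~\ref{lem:runs}, needs each message to have at most one recipient.

\appendix

\section{Proofs Deferred from Section~\ref{sec:panel}}\label{app:panel}

Fix separators $\gamma_0,\gamma_1,\dots$ and a setting $\pi$ that has them. Statements about $k$ stages involve only $\gamma_0,\dots,\gamma_k$.

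\subsection{Elementary Changes}

A \emph{$k$-message} is a sequence $((t_1,p_1),\dots,(t_k,p_k))$ with
\[
t_i\in\{\gamma_i,\dots,\gamma_{i-1}\}\cup\{\infty\},\qquad p_i\in\{0,\dots,N\}\cup\{\infty\},\qquad p_1\le\dots\le p_k .
\]
We write it as $z=(y,t,p)$, where the \emph{prefix} $y$ is a $(k-1)$-message. It is \emph{silent} if $p\le\gamma_k$, and \emph{flagged} if $t<p$. The empty message is silent. Note that $y$ is silent whenever $p\le\gamma_{k-1}$.

A silent $k$-message has no effect on the first $k$ stages of an update, because $p_i\le\gamma_k\le\gamma_i\le\min\{t_i,c_i(v)\}$ for all $i\le k$. We may thus regard the input of $v$ as a vector of $n$ messages, with null messages for the vertices that are not in-neighbors.

We define \emph{adjacency} recursively. The empty message is adjacent to itself. Messages $(y,t,p)$ and $(y',t',p')$ are adjacent if
\begin{enumerate}[label=(\alph*)]
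\item $y=y'$, or both $y$ and $y'$ are silent; or
\item $y$ and $y'$ are adjacent, and both messages are flagged.
\end{enumerate}
This relation is reflexive and symmetric. For a fixed vertex $v$, let $F_k^e(z)$ be the result of applying to $z$ the first $\min\{e,2k\}$ operations listed in stage $k$ of Algorithm~\ref{alg:update}. The map $F_k^e$ takes $k$-messages to $k$-messages and preserves silence. It acts on the prefix as $F_{k-1}^{(e-1)^+}$, and $F_k^e(z)$ is silent for $e\ge2k$.

\begin{lemma}\label{lem:fade}
If $z$ and $z'$ are adjacent $k$-messages and $|e-e'|\le1$, then $F_k^e(z)$ and $F_k^{e'}(z')$ are adjacent.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $z=(y,t,p)$ and $z'=(y',t',p')$. If $\max\{e,e'\}\le1$, only $t$ and $t'$ change, and they do not increase. This preserves (a) and (b). If $\max\{e,e'\}\ge2k$, both new prefixes are silent, so (a) holds.

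Otherwise $1\le e,e'<2k$. The new last pairs are $(\min\{t,c_k(v)\},p)$ and $(\min\{t',c_k(v)\},p')$, and the new prefixes are adjacent by induction. If both results are flagged, (b) holds. Suppose instead that, say, $p\le\min\{t,c_k(v)\}$. Then $z$ is not flagged, so $z$ and $z'$ satisfy (a). Since $p\le\gamma_{k-1}$, the prefix $y$ is silent, and hence so is $y'$. Both new prefixes are then silent, and (a) holds.
\end{proof}

\begin{lemma}\label{lem:update}
Consider two inputs of $k$-messages for $v$ that agree except possibly in one message, where they are adjacent. Let $(z,\mu)$ and $(z',\mu')$ be the results of the first $k$ stages. Then
\begin{enumerate}[label=(\roman*)]
\item $z$ and $z'$ are adjacent $k$-messages;
\item $|\mu_i-\mu_i'|\le1$ for all $i\le k$;
\item if $\mu_i>0$, the entries $p_k$ of both $z$ and $z'$ are at most the position $(i,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
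We again use induction, starting from $k=0$. Let $(y,\bar\mu)$ and $(y',\bar\mu')$ be the results of the first $k-1$ stages. Let $t,p,e$ and $t',p',e'$ be the values of $t_k,p_k,e_k$ before the operations of stage $k$. By (iii) for $k-1$, both $(y,t,p)$ and $(y',t',p')$ are $k$-messages. Since only one input message differs, $|e-e'|\le1$.

This proves (ii) for $i=k$. It also proves (iii) for $i=k$, since $\mu_k>0$ implies $e,e'\ge2k$, so that both last entries are set to $0$. By Lemma~\ref{lem:fade}, it remains to show that $(y,t,p)$ and $(y',t',p')$ are adjacent, and to prove (ii) and (iii) for $i<k$.

Suppose that the differing input messages satisfy (a). Then $y=y'$ and $\bar\mu=\bar\mu'$, which gives adjacency and (ii). If $\mu_i>0$, then $\bar\mu_i>0$ and $p=p'\le(i,v)$. This gives (iii), as the operations do not increase any entry.

Suppose that they satisfy (b). Then $t,t'\le\gamma_{k-1}$, so $\mu_i=(\bar\mu_i-1)^+$ and $\mu_i'=(\bar\mu_i'-1)^+$, and (ii) follows by induction. If $\mu_i>0$, then $\bar\mu_i\ge2$ and $\bar\mu'_i\ge1$. Hence $p,p'\le(i,v)$, which gives (iii). The prefixes $y$ and $y'$ are adjacent by induction, so we are done if $t<p$ and $t'<p'$. Otherwise, say, $p\le t\le\gamma_{k-1}$. Then $\bar\mu$ is positive at a position up to $\gamma_{k-1}$. By (iii) for $k-1$, both $y$ and $y'$ are silent, and (a) holds.
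\end{proof}

\subsection{Comparing Runs}

A \emph{$k$-stage run} on a graph assigns an arbitrary $k$-message and $k$ margins to every vertex at every time $\tau\ge0$. A vertex \emph{obeys} $\pi$ in the run if, at every time $\tau\ge1$, its message and margins result from applying the first $k$ stages of Algorithm~\ref{alg:update} to the messages of its in-neighbors at time $\tau-1$.

\begin{lemma}\label{lem:runs}
Consider $k$-stage runs on $G,G'\in\GG_n$. Suppose that every vertex outside a set $X$ has the same outgoing edges in both graphs and obeys $\pi$ in both runs. Let $s_\tau$ be the number of vertices outside $X$ whose margins at positions up to $\gamma_k$ differ between the runs at time $\tau$. Then
\[
\sum_{\tau=1}^Ts_\tau\le4kn+4k|X|\,T\qquad\text{for every }T.
\]
In particular, $s_\tau\le4k|X|$ for infinitely many $\tau$.
\end{lemma}
\begin{proof}
Join any two silent $k$-messages by an edge of length $0$, and any other two adjacent ones by an edge of length $1$. Let $d$ be the resulting shortest-path distance. By Lemma~\ref{lem:fade}, the sequence $F_k^0(z),\dots,F_k^{2k}(z)$ shows that every message $z$ is within distance $2k$ of the null message.

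Move one input message of a vertex along one edge. If the edge has length $0$, the output does not change. If it has length $1$ and no margin at a position up to $\gamma_k$ changes, the output message moves by at most $1$, by Lemma~\ref{lem:update}(i). If such a margin does change, it is positive for one of the two inputs. Both output messages are then silent by Lemma~\ref{lem:update}(iii), and are at distance $0$. Summing along shortest paths, any two inputs $(z_u)_u$ and $(z'_u)_u$ with output messages $z$ and $z'$ satisfy
\begin{equation}\label{eq:consume}
d(z,z')+\mathbf 1[\text{the margins differ at a position up to }\gamma_k]\le\sum_ud(z_u,z'_u).
\end{equation}

Let $\Phi_\tau$ be the sum, over $v\notin X$, of the distances between the two messages of $v$ at time $\tau$. Add up \eqref{eq:consume} over all $v\notin X$. On the right-hand side, a vertex outside $X$ contributes its distance at most once, because it has at most one recipient, the same in both graphs. A vertex in $X$ contributes at most $4k$ in total. Thus $\Phi_{\tau}+s_{\tau}\le\Phi_{\tau-1}+4k|X|$. The bound follows from $\Phi_0\le4kn$, and the last statement follows because $s_\tau$ is an integer.
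\end{proof}

We record two consequences. First, compare the canonical run with its shift by one time step, taking $X=\emptyset$. This shows that its margins at positions up to $\gamma_k$ are eventually constant. Second, suppose that these margins are eventually constant in both runs of the lemma. If $P$ and $P'$ are the sets of positions up to $\gamma_k$ at which they are eventually positive, then
\begin{equation}\label{eq:compare}
\dist(P,P')\le(4k+1)|X|\le5R|X|\qquad\text{and}\qquad|P\triangle P'|\le5R^2|X| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:panel}}

Use the separators $\gamma_k=\min_vc_k(v)$. Property (P2) is \eqref{eq:compare}, with $X$ consisting of the tail of the edge in which the graphs differ.

For (P1), it suffices to change the outgoing edge of one vertex $v\in\own(P_\pi(G))$ at a time. By Lemma~\ref{lem:update}(iii), the messages of $v$ in the canonical run on $G$ are silent from some time on. From that time on, this run is also a run on $G'$ in which every vertex obeys $\pi$. Comparing it with the canonical run on $G'$, by \eqref{eq:compare} with $X=\emptyset$, gives $P_\pi(G')=P_\pi(G)$.

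Finally, (P1) implies that each vertex $v$ owns the same positions in $P_\pi(G)$ and $P_\pi(G_{-v})$: if it owns any in either panel, the panels are equal. In $G_{-v}$, the vertices with a path to $v$ form a tree, so the margins of $v$ are constant from time $n$ on. They can thus be computed in polynomial time.\qed

\section{Proofs Deferred from Section~\ref{sec:parameters}}\label{app:parameters}

\subsection{Quantiles and Separators}

\begin{lemma}\label{lem:dyadic}
Let $\varphi$ and $\varphi'$ be nondecreasing functions on $[N]$.
\begin{enumerate}[label=(\roman*)]
\item The integer in $[a,b]\subseteq[1,N]$ that is divisible by the highest power of two is nondecreasing in $a$ and in $b$.
\item For fixed $t$ and $w\ge0$, the expression $\langle t+s,t+s+w\rangle_\varphi$ takes at most $8R$ values for $0\le s\le w$.
\item If $|\varphi(x)-\varphi'(x)|\le\varepsilon$ for all $x\le q_\varphi(t+\varepsilon)$, then $q_\varphi(t-\varepsilon)\le q_{\varphi'}(t)\le q_\varphi(t+\varepsilon)$.
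\end{enumerate}
\end{lemma}
\begin{proof}
(i) If increasing the endpoints decreased the chosen integer, both chosen integers would lie in both intervals. This contradicts uniqueness.

(ii) All intervals in question contain $x=q_\varphi(t+w)$. If the chosen integer is an odd multiple of $2^i$, it is the only multiple of $2^i$ in its interval. It therefore equals $x$ rounded up or down to a multiple of $2^i$. Since $0\le i\le2R+1$, there are at most $4R+4\le8R$ possibilities.

(iii) At $x=q_\varphi(t+\varepsilon)$, either $x=N$ or $\varphi'(x)\ge t$. Hence $x'=q_{\varphi'}(t)\le x$. In turn, either $x'=N$ or $\varphi(x')\ge t-\varepsilon$.
\end{proof}

Fix $G$. The definition of $r_k$ gives
\begin{equation}\label{eq:rank}
\chi_k(v)\le r_k(v)\le\chi_k(v)+3B .
\end{equation}
Thus $g_k$ is evaluated only on $\{0,\dots,n_k+6B\}$. On this set $\Lambda a\le L_k$, so by Lemma~\ref{lem:dyadic} the function $g_k$ is nondecreasing and has at most $8R-1$ \emph{jumps}, that is, arguments $a\ge1$ with $g_k(a-1)<g_k(a)$. All bonuses and cutoffs are nondecreasing in $\rho$. Setting
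\[
\gamma_0=N,\qquad\gamma_k=q_{\varphi_{k-1}}(A_k),\qquad\bar c_k=q_{\varphi_{k-1}}(A_k+2L_k),
\]
we have $\gamma_k\le c_k^\rho(v)\le\bar c_k$.

The number $(\delta^-(v,G)+b^\rho_k(v))^+$ counts the tokens of $v$ in an initial segment of slots, which contains between $m_k$ and $m_k+6B$ tokens in total. In particular,
\begin{equation}\label{eq:inactive}
e_k=0\quad\text{at every }v\notin H_k\text{ that has at most }\delta^-(v,G)\text{ in-neighbors.}
\end{equation}

\begin{lemma}\label{lem:separators}
For every $k\in[R]$, we have $\bar c_k\le\gamma_{k-1}$. Moreover, if $\gamma_k<N$, then $\varphi_k(\gamma_k)\ge A_k-L_k$. In particular, all $\pi^\rho$ are well defined and have the separators $\gamma_0,\dots,\gamma_R$.
\end{lemma}
\begin{proof}
We use induction on $k$. The first claim is trivial if $\gamma_{k-1}=N$. Otherwise $k\ge2$, and it follows from
\[
\varphi_{k-1}(\gamma_{k-1})\ge A_{k-1}-L_{k-1}=A_k+3L_{k-1}\ge A_k+2L_k .
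\]
The first $k$ stages are therefore admissible, and $\varphi_k$ is defined.

Now let $\gamma_k<N$, so that $\varphi_{k-1}(\gamma_k)\ge A_k$. Take the canonical run of the first $k-1$ stages of $\pi^B$ on $G$, with zero margins at time $0$. Extend it to a $k$-stage run by appending the margin $0$ and the pair $(\infty,p)$ at each vertex and time. Here $p$ is the earliest position at which the vertex has a positive margin, or $\infty$ if there is none. By \eqref{eq:inactive}, every vertex outside $H_k$ obeys $\pi^B$ in the extended run. Comparing it with the canonical $k$-stage run by \eqref{eq:compare} gives $\varphi_k(\gamma_k)\ge A_k-5R^2n_k\ge A_k-L_k$.
\end{proof}

The \emph{box} of $G$ is the set of settings that lie coordinatewise between $\pi^0$ and $\pi^{3B}$. All of them have the separators $\gamma_0,\dots,\gamma_R$ and satisfy \eqref{eq:inactive}. They also behave alike at all but a few vertices.

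\begin{lemma}\label{lem:box}
There is a set $W$ of at most $48R^2B$ vertices with the following property. At a vertex $v\notin W$ with at most $\delta^-(v,G)$ in-neighbors, all settings in the box of $G$ produce, from any given input, the same message and margins after each stage.
\end{lemma}
\begin{proof}
For each $k$, include in $W$ the vertices that have one of the tokens numbered $m_k+1,\dots,m_k+6B$. Also include each $v\in H_k$ with $c_k^0(v)\ne c_k^{3B}(v)$. For such a vertex, $g_k$ has a jump $a$ with $r_k(v)<a\le r_k(v)+3B$, and then $a-6B\le\chi_k(v)<a$ by \eqref{eq:rank}. As $\chi_k$ is injective on $H_k$, each jump accounts for at most $6B$ vertices. Hence $|W|\le R\cdot8R\cdot6B$.

A vertex $v\in H_k\setminus W$ has one of the first $m_k$ tokens, and all its later slots are tokens. It has none of the next $6B$ tokens, so $b_k^0(v)=b_k^{3B}(v)$. Both parameters of stage $k$ at $v$ are thus constant on the box. If instead $v\notin H_k$, then $e_i=0$ for all $i\ge k$ by \eqref{eq:inactive}, and the parameters of stage $k$ at $v$ make no difference.
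\end{proof}

By the choice of $\Lambda$, we have
\begin{equation}\label{eq:Lambda}
5R^2(|W|+2)\le\Lambda .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:parameters}}

Admissibility was shown in Lemma~\ref{lem:separators}.

\paragraph{Part (i).}
Let $\rho$ increase from $0$ to $3B$. By Lemma~\ref{lem:dyadic}, the vector $b_k^\rho$ changes at most $8R-1$ times. The vector $c_k^\rho$ is determined by the sets
\[
\{v:r_k(v)+\rho\ge a\}=\{v:v\ge\langle a-\rho-3B,\,a-\rho\rangle_{\chi_k}\},
\]
where $a$ ranges over the jumps of $g_k$. Each of these sets also changes at most $8R-1$ times. The setting therefore changes at most $R\cdot8R(8R-1)<S$ times.

\paragraph{Part (ii).}
Mark the quantities belonging to $G'$ with a prime. The token sets of $G$ and $G'$ differ in one token. Thus $|\psi-\psi'|\le1$, and $H_k'$ arises from $H_k$ by removing at most one vertex and adding at most one. It follows that
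\[
|\chi_k-\chi'_k|\le1,\qquad|L_k-L'_k|\le\Lambda,\qquad|A_k-A'_k|\le4R\Lambda,
\]
and Lemma~\ref{lem:dyadic}(i) and (iii) give $|r_k-r'_k|\le1$. We show, stage by stage, that
\begin{equation}\label{eq:interlace}
\pi^{\rho-7R}(G)\le\pi^\rho(G')\le\pi^{\rho+7R}(G)\qquad\text{coordinatewise, for }B\le\rho\le2B .
\end{equation}
For the bonuses, this follows directly from Lemma~\ref{lem:dyadic}(i) and (iii).

Suppose that \eqref{eq:interlace} holds for the stages before $k$. Then these stages of $\pi^B(G')$ lie in the box of $G$. Compare the canonical $(k-1)$-stage runs of $\pi^B(G)$ on $G$ and of $\pi^B(G')$ on $G'$. By Lemma~\ref{lem:box}, we may take $X$ to be $W$ together with the two ends of the differing edge. By \eqref{eq:compare} and \eqref{eq:Lambda},
\[
|\varphi_{k-1}(x)-\varphi'_{k-1}(x)|\le\Lambda\qquad\text{for all }x\le\gamma_{k-1}.
\]
Let $t'$ be either of the two arguments $A'_k+\Lambda(r'_k(v)+\rho)$ and $A'_k+\Lambda(r'_k(v)+\rho)+L'_k$, and let $t$ be its counterpart for $G$. Then $|t-t'|+\Lambda\le(4R+3)\Lambda\le7R\Lambda$. Since $\rho+7R\le3B$, we also have $q_{\varphi_{k-1}}(t+7R\Lambda)\le\bar c_k\le\gamma_{k-1}$. Lemma~\ref{lem:dyadic}(iii) now yields
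\[
q_{\varphi_{k-1}}(t-7R\Lambda)\le q_{\varphi'_{k-1}}(t')\le q_{\varphi_{k-1}}(t+7R\Lambda),
\]
and Lemma~\ref{lem:dyadic}(i) gives \eqref{eq:interlace} for the cutoffs of stage $k$.

By monotonicity, the values $\rho\in\{B+1,\dots,2B\}$ with $\pi^\rho(G)=\pi$ form an interval. By \eqref{eq:interlace}, all but the first $7R$ and last $7R$ of them also satisfy $\pi^\rho(G')=\pi$. Hence $\omega_{G'}(\pi)\ge\omega_G(\pi)-14R$. Exchanging $G$ and $G'$ completes this part.

\paragraph{Part (iii).}
Let $j$ be the largest index with
\begin{equation}\label{eq:j}
m_j\ge\Gamma(n_j+6B)=50R^2\Xi L_j .
\end{equation}
Such an index exists because $m_1\ge6\Gamma Bn$.

We first show that all vertices in $H_j$ have indegree at least $\Delta(G)-\alpha$. Let $\ell_k$ be the level of token number $m_k+6B$. Every vertex in $H_k$ has indegree at least $\ell_k$. A vertex of maximum indegree has a token at each level up to $\Delta(G)$, so $\Delta(G)-\ell_R\le m_R+6B$. For $k>j$, we have $\Gamma n_k>m_k-6\Gamma B\ge m_k/2$. Each vertex in $H_k$ has a token at every level strictly between $\ell_{k-1}$ and $\ell_k$, and these levels contain at most $m_{k-1}-m_k=m_k$ tokens. Thus $\ell_k-\ell_{k-1}\le2\Gamma+1$, and
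\[
\Delta(G)-\ell_j\le12\Gamma B+6B+R(2\Gamma+1)\le\alpha .
\]

By \eqref{eq:inactive}, every position of class at least $j$ in $P_\pi(G)$ has its owner in $H_j$. Since higher classes come earlier, it now suffices to show that any $\Xi$ probes have a common position of class at least $j$. We distinguish two cases.

\medskip\noindent\emph{Case 1: some position of class $j$ exceeds $\gamma_R$.}
Then $\gamma_R<N$. By Lemma~\ref{lem:separators}, the panel $P_{\pi^B}(G)$ has at least $3L_R\ge18\Lambda B$ positions up to $\gamma_R$, all of class at least $j$. Consider a probe $P_{\pi'}(G_{-U})$ with $U\subseteq\own(P_\pi(G))$. By (P1), $P_\pi(G)=P_\pi(G_{-U})$. We compare $\pi^B$ with $\pi$ on $G$, and then $\pi$ with $\pi'$ on $G_{-U}$, both times with $X=W$. By Lemma~\ref{lem:box}, \eqref{eq:compare}, and \eqref{eq:Lambda}, the probe misses at most $2\Lambda$ of these positions. As $\Xi\le B$, one of them lies in all the probes.

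\medskip\noindent\emph{Case 2: all positions of class $j$ are at most $\gamma_R$.}
Call a vertex \emph{muted} at a given time if its message has $p_j\le\bar c_j$. If a vertex is not muted, its edge is counted in stage $j$ of its recipient's next update. We claim that, for every $\pi$ in the box of $G$ and every $U\subseteq[n]$, the canonical run of $\pi$ on $G_{-U}$ has
\begin{equation}\label{eq:muted}
\text{at most $7RL_j+5R|U|$ muted vertices at infinitely many times.}
\end{equation}

To see this, let $X=H_j\cup W\cup U$. Form a $(j-1)$-stage run by keeping the first $j-1$ pairs of each message and the margins as they stand after stage $j-1$. A vertex outside $X$ performs no operations in stages $j,\dots,R$, by \eqref{eq:inactive}. By Lemma~\ref{lem:box}, it therefore obeys $\pi^B$ in the shortened run. At times $\tau\ge1$, it is muted only if it has a positive margin in that run at a position up to $\bar c_j\le\gamma_{j-1}$.

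In the canonical $(j-1)$-stage run of $\pi^B$ on $G$, the number of vertices with such a margin is eventually at most $\varphi_{j-1}(\bar c_j)$. This is at most $A_j+2L_j\le6RL_j$, since $\varphi_{j-1}$ increases in unit steps. By Lemma~\ref{lem:runs}, at most $6RL_j+5R|X|$ vertices are therefore muted at infinitely many times. The claim follows from $5(n_j+|W|)\le L_j$.

Now consider a probe $P_{\pi'}(G_{-U})$ with $U\subseteq\own(P_\pi(G))$. In the canonical run of $\pi$ on $G$, each vertex in $U$ eventually has $p_j\le p_R\le\min_vc_R(v)\le\bar c_j$, by Lemma~\ref{lem:update}(iii). Applying \eqref{eq:muted} with the empty set gives $|U|\le7RL_j$.

Next apply \eqref{eq:muted} to $\pi'$ and $U$, at a time after which the margins of class $j$ no longer change. Let $\xi(v)$ be the number of edges of $G$ into $v$ whose tail is in $U$ or is muted at that time. Then
\[
\sum_v\xi(v)\le|U|+7RL_j+5R|U|\le49R^2L_j .
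\]
Let $a(v)$ be the number of tokens of $v$ among the first $m_j$ tokens. If $a(v)>0$, the next update at $v$ has $e_j\ge a(v)-\xi(v)$. Stage $j$ subtracts $2j$ from this number to obtain $\mu_j$, and each later stage subtracts at most $1$. Hence the probe contains $(j,v)$ whenever $a(v)>\xi(v)+2R$.

The numbers $a(v)$ sum to $m_j$, and at most $n_j$ of them are positive. By \eqref{eq:j}, we have $m_j>49R^2\Xi L_j+2Rn_j$. For some vertex $v$, the number $a(v)$ thus exceeds $2R$ plus the sum of $\xi(v)$ over all the probes. The position $(j,v)$ lies in each of them.\qed

\section{Proofs Deferred from Section~\ref{sec:single}}\label{app:single}

\subsection{Proof of Lemma~\ref{lem:filter}}

Write $P'=P_{\pi'}$, $O_i=\own(Y_i)$, and $Z_i=\own(Y_i\setminus P'(G))$. The sets $Z_i$ are decreasing. Fix $i$, and let $U=O_i\setminus O_{i+1}$ and $U'=U\cap\own(P'(G))$. All vertices of $O_{i+1}$ own positions in $P'(G_{-O_i})$, so two applications of (P1) give
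\[
Y_{i+1}\subseteq P'(G_{-O_i})=P'(G_{-U})\qquad\text{and}\qquad P'(G_{-U'})=P'(G).
\]
Moreover, $U\setminus U'\subseteq Z_i\setminus Z_{i+1}$. By (P2),
\[
|Z_{i+1}|\le\dist\bigl(P'(G_{-U}),P'(G_{-U'})\bigr)\le5R\,|U\setminus U'|\le5R\,(|Z_i|-|Z_{i+1}|).
\]
Hence $|Z_{i+1}|\le(1-\frac1{6R})|Z_i|$, and $|Z_D|\le n\exp(-R)<1$. This proves the first statement.

A vertex in $\own(Y_{(i-1)^+})$ cannot change $Y_0$, by (P1). If $i\ge1$, it belongs to each of $O_0,\dots,O_{i-1}$, so its edge is deleted in every later step up to $Y_i$. The second statement follows by induction on these steps.\qed

\subsection{Proof of Lemma~\ref{lem:candidates}}

A live height function is positive only on live settings, and any two live height functions differ by at most $1$ on each setting. Let $\pi^*$ be a setting of maximum weight. Then $\omega_G(\pi^*)\ge B/S=(2D+2)M$, so $\pi^*$ has height at least $2D+2$ under every live height function.

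For a live $h$, the set \eqref{eq:candidate} is thus an intersection of at most $(D+1)S^2=\Xi$ probes. One of them is $P_{\pi^*}(G)$, since $d_h(\pi^*,\pi^*)=D$. Proposition~\ref{prop:parameters}(iii) shows that the set is nonempty and gives the bound on the indegree.

Let $x$ be the earliest position in the set \eqref{eq:candidate} for $h'$, and consider a pair with $i=d_h(\pi,\pi')\ge0$. We claim that $x\in Y_{(i-1)^+}(\pi,\pi',G)$. If $i\ge1$, this follows from $d_{h'}(\pi,\pi')\ge i-1$. If $i=0$, then $h'(\pi)\ge h(\pi)-1\ge D+1$, and so $d_{h'}(\pi^*,\pi)=D$. By Lemma~\ref{lem:filter},
\[
x\in Y_D(\pi^*,\pi,G)\subseteq P_\pi(G)=Y_0(\pi,\pi',G).
\]
By the second statement of Lemma~\ref{lem:filter}, the owner $w_{h'}(G)$ of $x$ cannot change any of the sets intersected in \eqref{eq:candidate} for $h$. The depths depend only on $h$, so $w_h(G')=w_h(G)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

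As $\sigma$ increases from $0$ to $M-1$, the height of each live setting changes at most once. At most $S+1$ height functions are therefore live at $G$. If $G'$ is a neighbor of $G$, Proposition~\ref{prop:parameters}(ii) gives
\[
h_{G,\sigma-14R}\le h_{G',\sigma}\le h_{G,\sigma+14R}\qquad\text{for }14R\le\sigma<M-14R .
\]
The values $\sigma$ with $h_{G,\sigma}=h$ form an interval, so as in the proof of that statement,
\begin{equation}\label{eq:nu}
|\nu_G(h)-\nu_{G'}(h)|\le28R=\kappa\qquad\text{for all }h .
\end{equation}

Some $h$ has $\nu_G(h)\ge M/(S+1)=\Theta$, and by \eqref{eq:nu} the set $\{h\}$ is supported. Moreover, the union of two supported sets is supported. Indeed, each function added to a set $\HH$ deletes at most one more edge. It thus lowers the left-hand side of \eqref{eq:supported} by at most $\kappa$, and the right-hand side by exactly $\kappa$. It follows that $\HH(G)$ is nonempty and supported. The mechanism is therefore well defined, and it is $\alpha$-additive by Lemma~\ref{lem:candidates}.

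For impartiality, suppose that the mechanism selects $v=w_{h^*}(G)$, where $h^*$ is the first element of $\HH(G)$. Let $G'_{-v}=G_{-v}$. By Lemma~\ref{lem:candidates}, $w_h(G')=w_h(G)$ for all $h\in\HH(G)$. The set $U$ of these candidates contains $v$, so $G'_{-U}=G_{-U}$, and $\HH(G)$ satisfies \eqref{eq:supported} at $G'$. Its members are live at $G'$, since \eqref{eq:nu} gives
\[
\nu_{G'}(h)\ge\nu_{G'_{-U}}(h)-\kappa|U|\ge\Theta-2\kappa(S+1)=1\qquad\text{for all }h\in\HH(G).
\]
Hence $\HH(G)\subseteq\HH(G')$. In particular, $h^*\in\HH(G')$ and $v=w_{h^*}(G')$. The argument used only that $v$ is the candidate of some member of $\HH(G)$, so it also applies with $G$ and $G'$ exchanged. We conclude that $\HH(G')=\HH(G)$, and the mechanism selects $v$ on $G'$.

Finally, all settings, weights, and candidates can be computed in polynomial time by Proposition~\ref{prop:panel}. To find $\HH(G)$, start with all live height functions and repeatedly remove one that violates \eqref{eq:supported} for the current set. By the argument for unions, no member of $\HH(G)$ is ever removed. The procedure therefore ends with $\HH(G)$ after at most $S+1$ steps.\qed

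\subsection{Proof of Corollary~\ref{cor:pred}}

Let $f$ be the mechanism of Theorem~\ref{thm:main}, and let $w=f(G_{-\pred})$. Select $w$ if
\[
\delta^-(w,G_{-\pred})>\delta^-(\pred,G_{-w}),
\]
and select $\pred$ otherwise. The outgoing edge of $\pred$ affects neither $w$ nor this comparison. A vertex $v\ne\pred$ is selected exactly when $f(G_{-\pred})=v$ and the comparison holds for $v$, and neither condition depends on its outgoing edge. The mechanism is thus impartial.

If the comparison holds, then $\delta^-(w,G)\ge\delta^-(\pred,G_{-w})+1\ge\delta^-(\pred,G)$. The selected vertex therefore always has indegree at least $\delta^-(\pred,G)$. In both cases, its indegree is also at least $\delta^-(w,G_{-\pred})\ge\Delta(G)-1-\alpha$.\qed

\end{document}
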